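\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\IL}{\int_\Lambda}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}

\title[An H-theorem for a two phase lattice Boltzmann method]{An H-theorem for an explicit lattice Boltzmann method for liquid--vapour flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an explicit lattice Boltzmann scheme on the standard lattices for an isothermal fluid with a general, possibly non-monotone, pressure law. The scheme is positive and mass conservative, and the sum of the Boltzmann entropy and the interaction energy is nonincreasing for all positive data. This answers the question of whether a lattice Boltzmann model with non-ideal interactions can have an H-theorem. We deduce that there are no parasitic currents, and we prove second order convergence to smooth solutions of the Navier--Stokes--Korteweg system.

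\smallskip\noindent
\textbf{Keywords:} Lattice Boltzmann method, H-theorem, Navier--Stokes--Korteweg, phase transition, parasitic currents, relative entropy.
\end{abstract}

\maketitle

\section{Introduction}

In this work we construct a lattice Boltzmann scheme for liquid--vapour flow which obeys an \emph{H-theorem}. It streams positive populations on the lattices D1Q3, D2Q9 or D3Q27 and collides them node by node. A discrete free energy cannot increase in any time step, whatever the data.

For an ideal gas the question is well understood. Streaming only permutes the populations, so it suffices that each collision decreases a convex function of them. This fails for the usual polynomial equilibria \cite{Wag98,YL03} and is enforced by the entropic schemes \cite{KFO99,BYCW01}. Two phase flow enters through the models of \cite{SC93,SOY95} and their descendants, surveyed in \cite{HK23}. For these the argument breaks down, since the free energy is nonconvex, couples neighbouring nodes and changes during streaming.

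Non-ideal fluids are listed among the directions for future research in the review of the H-theorem by Succi, Karlin and Chen \cite[\S VI.B]{SKC02}. Sbragaglia, Chen, Shan and Succi observed numerically that a continuum free energy decays along the Shan--Chen dynamics. They asked for a free energy built on the lattice itself and pointed to
\begin{quote}
\emph{the important issue of the existence of a H-theorem for lattice models with non-ideal interactions} \cite{SCSS09}.
\end{quote}

The closest earlier schemes are the entropic multiphase methods of \cite{MCK15,BDK18}. They select relaxation parameters from the kinetic entropy at a node and are very robust in practice. A related difficulty is the appearance of \emph{parasitic currents} near interfaces at rest. These are removed in \cite{LF06,Guo21}, where exact rest states are exhibited and are reached in computations. To our knowledge, none of these works gives a Lyapunov functional containing the interaction energy. Such functionals are available for implicit finite element methods \cite{GMP14}, while convergence of lattice Boltzmann methods is known for single phase incompressible flow \cite{JY09}.

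We give a positive answer with a new collision rule. It has an H-theorem (Theorem \ref{the:H}) and no parasitic currents (Theorem \ref{the:rest}). An H-theorem alone would mean little, since reversing all velocities in every step also has one. We therefore prove that the scheme converges, with second order, to smooth solutions of the Navier--Stokes--Korteweg (NSK) system with general pressure, capillarity and viscosity functions (Theorem \ref{the:conv}). The same theorem shows that the H-functional converges to the physical free energy.

Let us sketch the construction. We evaluate the interaction energy on two consecutive time levels, as in the invariants of synchronous cellular automata \cite{Pom84,GFP85}. Its change is then a sum of nodal terms, which are absorbed by tilting the lattice weights. The energy is concave, and we linearise it as in convex splitting \cite{Eyr98}. Linearising at an old density would add a spurious viscosity of order one. We use instead a nodal auxiliary variable, updated so that the linearisation errors of consecutive steps cancel. Explicit energy conservation by a global auxiliary variable is found in \cite{BDZ23}. The force enters as a difference of equilibria, as in \cite{KMK09}, and we use the safeguard of \cite{BGL06}. The convergence proof combines an asymptotic expansion, as in \cite{JY09}, with a lattice form of the relative energy method \cite{GLT17}.

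In \S\ref{sec:setup} we state the model and define the interaction energy. The scheme and its H-theorem are the subject of \S\ref{sec:scheme}. We examine equilibria in \S\ref{sec:rest} and prove convergence in \S\ref{sec:conv}.

\section{Notation and problem setup}
\label{sec:setup}

Let $\mathbb T=(\mathbb R/\mathbb Z)^d$ with $d\in\{1,2,3\}$, and let $\Lambda\subset\mathbb T$ be the lattice of spacing $h=1/N$, $N\ge3$. We put $\delta:=h/\sqrt3$ and $t_n:=n\delta^2$. The velocities $e$ range over $\{-\sqrt3,0,\sqrt3\}^d$, so that $x+\delta e$ is a lattice neighbour of $x$. Their weights $w_e$ are the products of the one-dimensional weights $\frac16,\frac23,\frac16$. For an array $y=(y_e)$ we write $\av y:=\sum_ew_ey_e$ and $|y|^2:=\av{y^2}$. The moments of $w$ up to order five are those of the standard Gaussian. For probability vectors, $\KL(p|p'):=\sum_ep_e\log(p_e/p'_e)$.

We write $\IL\phi:=h^d\sum_{x\in\Lambda}\phi(x)$ and $\|\phi\|^2:=\IL|\phi|^2$, and set
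\begin{equation}
D_e\phi(x):=\phi(x+\delta e)-\phi(x),\qquad A\phi(x):=\sum_ew_e\phi(x+\delta e).
\end{equation}
The array $(D_e\phi)$ is denoted by $D\phi$. The operator $A$ is symmetric and stochastic, and its symbol $\prod_i\frac13(2+\cos k_i)$ lies in $(0,1]$.

\subsection{Problem setup}

Fix a compact interval $\cI\subset(0,\infty)$ of densities. Let the \emph{bulk free energy} $W$, the \emph{capillarity} $\kappa>0$ and the \emph{viscosity} $\eta>0$ be smooth on $\cI$. No convexity is assumed of $W$. The NSK system reads
\begin{equation}
\label{eq:nsk}
\begin{split}
\partial_t\rho+\dv(\rho u)&=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\rho\nabla\mu&=\dv\big(\eta(\rho)(\nabla u+\nabla u^{\mathsf T})\big),
\end{split}
\end{equation}
with \emph{chemical potential} $\mu:=W'(\rho)-\kappa(\rho)\Delta\rho-\frac12\kappa'(\rho)|\nabla\rho|^2$. Testing the equations with $\mu-\frac12|u|^2$ and $u$ shows that smooth solutions dissipate the free energy
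\begin{equation}
E:=\int_{\mathbb T}\tfrac12\rho|u|^2+W(\rho)+\tfrac12\kappa(\rho)|\nabla\rho|^2 .
\end{equation}

\begin{Rem}[normalisation]
A change of the unit of time multiplies $\kappa$ by an arbitrary positive constant. We may therefore assume that, for some integer $m\ge1$,
\begin{equation}
a(r):=\frac{r\kappa(r)-\frac14}{m}\in(0,1)\qquad\text{for all }r\in\cI.
\end{equation}
For constant $\kappa$ one can take $m=1$ whenever $\max\cI<5\min\cI$.
\end{Rem}

\subsection{The interaction energy}

Let $K_1:=1$ and $K_2:=K:=A^m$. The scheme depends on functions $\psi_1,\psi_2\in C^2(\mathbb R)$, a relaxation rate $\omega(\rho)$ with values in a compact subset of $(0,2)$, and a number $\theta\in(0,1]$. We assume that, for some $c>0$,
\begin{equation}
\label{eq:hyp}
-\psi_k''(r)\ge\frac{c}{1+|r|}\quad(r\in\mathbb R),\qquad -r\psi_k''(r)<1\quad(r>0).
\end{equation}
Nothing more is needed for Theorems \ref{the:H} and \ref{the:rest}. The interaction energy and its gradient are
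\begin{equation}
\Psi(\rho):=\sum_k\IL\psi_k(K_k\rho),\qquad V[\rho]:=\sum_kK_k\psi_k'(K_k\rho).
\end{equation}
To approximate \eqref{eq:nsk} we choose, on $\cI$,
\begin{equation}
\label{eq:choice}
\psi_2''=-\frac{a(r)}r,\qquad \psi_1+\psi_2=r-r\log r+\delta^2W(r),\qquad \omega=\frac{2r}{r+2\eta(r)} .
\end{equation}
Then $-r\psi_1''=1-a-\delta^2rW''\in(0,1)$ for small $\delta$, so these functions can be extended in accordance with \eqref{eq:hyp}.

\begin{Lem}[consistency of the potential]
\label{lem:V}
Assume \eqref{eq:choice} and let $\rho$ be smooth with values in the interior of $\cI$. With $\ell:=\log\rho$ and $G:=\Delta\sqrt\rho/\sqrt\rho=\frac12\Delta\ell+\frac14|\nabla\ell|^2$ we have
\[
V[\rho]=-\ell+\delta^2(\mu+\tfrac12G)+O(\delta^4).
\]
\end{Lem}
\begin{proof}
Since $K=1+\frac m2\delta^2\Delta+O(\delta^4)$,
\[
V[\rho]=-\ell+\delta^2W'+m\delta^2\big(\psi_2''\Delta\rho+\tfrac12\psi_2'''|\nabla\rho|^2\big)+O(\delta^4).
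\]
Now $-m\psi_2''=\kappa-1/(4\rho)$, and the capillarity $1/(4\rho)$ contributes $-G/2$ to $\mu$.
\end{proof}

\begin{Defn}[linearisation error]
We set
\begin{gather*}
B_k(y|r):=\psi_k(r)+\psi_k'(r)(y-r)-\psi_k(y)=-\int_y^r(t-y)\psi_k''(t)\,dt\ge0,\\
S_k(y,r):=\operatorname{sign}(r-y)\sqrt{2B_k(y|r)} .
\end{gather*}
By \eqref{eq:hyp}, $S_k(y,\cdot)$ is an increasing bijection of $\mathbb R$.
\end{Defn}

\section{A fully discrete approximation}
\label{sec:scheme}

In this section we define the scheme and prove the H-theorem. Superscripts $-$ and $+$ mark populations before and after collision. Given positive populations $f_e^{+,n-1}$ with density $\rho^{n-1}=\sum_ef_e^{+,n-1}$, and real lattice functions $r_1^{n-1},r_2^{n-1}$, a time step has three parts.

\emph{Streaming.} Set
\begin{equation}
f_e^{-,n}(x):=f_e^{+,n-1}(x-\delta e),\qquad\rho^n:=\sum_ef_e^{-,n}.
\end{equation}

\emph{Potential.} At each node define $r_k^n$, and then $V^n$, by
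\begin{equation}
\label{eq:aux}
S_k(K_k\rho^{n-1},r_k^n)=-\theta S_k(K_k\rho^n,r_k^{n-1}),\qquad V^n:=\sum_kK_k\psi_k'(r_k^n).
\end{equation}

\emph{Collision.} At the node $x$ let $p^-:=f^{-,n}/\rho^n$ and $\omega:=\omega(\rho^n)$. For $\beta\in\mathbb R^d$ define probability vectors $M^\pm(\beta)$ and numbers $J^\pm(\beta)$ by
\begin{equation}
\label{eq:M}
M_e^\pm(\beta)\propto w_e\exp\big(\beta\cdot e-\tfrac12V^n(x\pm\delta e)\big),\qquad J^\pm(\beta):=\KL(M^\pm(\beta)|M^\pm(0)).
\end{equation}
Let $\beta$ be such that $q:=p^--M^-(\beta)$ has zero first moment, $\sum_eeq_e=0$. Let $\alpha$ be the largest number in $[0,1]$ with
\begin{equation}
\label{eq:alpha}
J^+(\alpha\beta)\le\theta^2J^-(\beta).
\end{equation}
Set
\begin{equation}
\label{eq:coll}
p^+:=M^+(\alpha\beta)+(1-\omega)q,
\end{equation}
provided that this vector is positive and
\begin{equation}
\label{eq:safe}
\KL(p^+|M^+(\alpha\beta))\le|1-\omega|\,\KL(p^-|M^-(\beta)).
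\end{equation}
Otherwise set $p^+:=M^+(\alpha\beta)$. Finally $f^{+,n}:=\rho^np^+$. The fluid velocity is $u^n:=(2\delta)^{-1}\sum_ee(p_e^++p_e^-)$.

\begin{Pro}[positivity and conservation of mass]
For all positive $f^{+,0}$ and all $r_k^0$ the scheme is well defined, the populations stay positive, and $\IL\rho^n=\IL\rho^0$.
\end{Pro}
\begin{proof}
Equation \eqref{eq:aux} has a unique solution because $S_k(y,\cdot)$ is bijective. The first moment of $M^-(\beta)$ is the gradient of a strictly convex function of $\beta$, and it maps $\mathbb R^d$ bijectively onto $(-\sqrt3,\sqrt3)^d$. This cube contains the first moment of the positive vector $p^-$, so $\beta$ exists and is unique. The value $\alpha=0$ satisfies \eqref{eq:alpha}. In both cases $p^+$ is a positive probability vector.
\end{proof}

\begin{Rem}[locality]
The equations for $r_k^n$, $\beta$ and $\alpha$ each involve the unknowns of a single node. The collision uses data from at most $2m+1$ lattice steps away.
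\end{Rem}

The H-functional is
\begin{equation}
\label{eq:Hdef}
\begin{split}
\cH^n:={}&\IL\sum_ef_e^{+,n}\Big(\log\frac{f_e^{+,n}}{w_e}-1\Big)+\frac{\Psi(\rho^n)+\Psi(\rho^{n+1})}2\\
&+\frac12\sum_k\IL B_k(K_k\rho^{n+1}|r_k^n).
\end{split}
\end{equation}
It is a function of $(f^{+,n},r^n)$, since $\rho^{n+1}$ is obtained by streaming.

\begin{The}[H-theorem]
\label{the:H}
For all positive initial populations and all $n\ge1$ we have $\cH^n\le\cH^{n-1}-\cD^n$, where
\[
\begin{split}
\cD^n:={}&\IL\rho^n\Big[(1-|1-\omega|)\KL(p^-|M^-(\beta))+(1-\theta^2)J^-(\beta)\Big]\\
&+\frac{1-\theta^2}2\sum_k\IL B_k(K_k\rho^n|r_k^{n-1})\ \ge\ 0 .
\end{split}
\]
\end{The}
\begin{proof}
The function $\psi_k(y)+B_k(y|r)$ is affine in $y$ with slope $\psi_k'(r)$. Using this, the symmetry of $K_k$ and \eqref{eq:aux}, we find
\[
\begin{split}
\Psi(\rho^{n+1})+\sum_k\IL B_k(K_k\rho^{n+1}|r_k^n)={}&\Psi(\rho^{n-1})+\theta^2\sum_k\IL B_k(K_k\rho^n|r_k^{n-1})\\
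&+\IL V^n(\rho^{n+1}-\rho^{n-1}).
\end{split}
\]
Streaming forwards and backwards gives
\[
\IL V^n\rho^{n\pm1}=\IL\sum_ef_e^{\pm,n}(x)V^n(x\pm\delta e).
\]
At each node,
\[
\sum_ef_e^{\pm}\Big(\log\frac{f_e^{\pm}}{w_e}+\frac12V^n(x\pm\delta e)\Big)=\rho^n\KL(p^\pm|M^\pm(0))+\rho^n\log\frac{\rho^n}{A\exp(-V^n/2)},
\]
and the last term is the same for both signs. The first integral in \eqref{eq:Hdef} is invariant under streaming. Hence
\[
\begin{split}
\cH^n-\cH^{n-1}={}&\IL\rho^n\big[\KL(p^+|M^+(0))-\KL(p^-|M^-(0))\big]\\
&-\frac{1-\theta^2}2\sum_k\IL B_k(K_k\rho^n|r_k^{n-1}).
\end{split}
\]
If $p$ and $M^\pm(\beta)$ have the same first moment then
\begin{equation}
\label{eq:pyth}
\KL(p|M^\pm(0))=\KL(p|M^\pm(\beta))+J^\pm(\beta),
\end{equation}
because $\log(M_e^\pm(\beta)/M_e^\pm(0))$ is affine in $e$. We apply this to $(p^-,\beta)$ and $(p^+,\alpha\beta)$. The result follows from \eqref{eq:alpha} and \eqref{eq:safe}, the latter being valid in both cases of the collision.
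\end{proof}

\begin{Rem}[lower bound]
Define $W_\delta$ by $\delta^2W_\delta(r):=r\log r-r+\psi_1(r)+\psi_2(r)$. Under \eqref{eq:choice} it equals $W$ on $\cI$. Averaging the entropies before and after streaming gives
\begin{equation}
\label{eq:Hsplit}
\begin{split}
2\cH^n={}&\IL\Big[\rho^n\KL(p^{+,n}|w)+\rho^{n+1}\KL(p^{-,n+1}|w)+\sum_kB_k(K_k\rho^{n+1}|r_k^n)\Big]\\
&+\sum_{j=n}^{n+1}\IL\Big[\delta^2W_\delta(\rho^j)+\big(\psi_2(K\rho^j)-K\psi_2(\rho^j)\big)\Big].
\end{split}
\end{equation}
By Jensen's inequality every term other than $W_\delta$ is nonnegative. In particular $\cH^n$ is bounded below at fixed mass.
\end{Rem}

\begin{Rem}[walls]
Theorem \ref{the:H} holds, with the same proof, on any subset of $\Lambda$ with bounce-back walls. One replaces $x\pm\delta e$ by $x$ in $A$ and in \eqref{eq:M} whenever that node is solid.
\end{Rem}

\section{Equilibria and parasitic currents}
\label{sec:rest}

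In this section we identify the states in which the dissipation vanishes.

\begin{Defn}[rest states]
Let $\rho>0$ and $g:=\exp(-V[\rho]/2)$. Suppose that the \emph{discrete chemical potential}
\[
\mu_\delta:=\delta^{-2}\log\frac{\rho}{g\,Ag}
\]
is constant, so that $\rho=Cg\,Ag$. The associated \emph{rest state} is
\[
f_e^+(x)=Cw_e\,g(x)g(x+\delta e),\qquad r_k=K_k\rho .
\]
\end{Defn}

A rest state is stationary, with $p^\pm=M^\pm(0)$. Its velocity vanishes, and so does the net flux $f_e^+(x)-f_{-e}^+(x+\delta e)$ through every link. By Lemma \ref{lem:V}, $\mu_\delta=\mu+O(\delta^2)$ for smooth $\rho$ under \eqref{eq:choice}.

\begin{The}[absence of parasitic currents]
\label{the:rest}
\leavevmode
\begin{enumerate}
\item For $\theta\in(0,1]$, every stationary solution with $\IL\sum_eef_e^+=0$ is a rest state.
\item For $\theta\in(0,1)$ and all positive data, the sequence $(f^{+,n},r^n)$ is bounded and all its limit points are rest states. In particular $u^n$ and all net link fluxes tend to zero.
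\end{enumerate}
\end{The}
\begin{proof}
(1) Stationarity in \eqref{eq:aux} gives $r_k=K_k\rho$. Since $\cD^n=0$ we have $q=0$. Hence there are lattice functions $c^\pm$ such that, with $y=x+\delta e$,
\[
\log\frac{f_e^+(x)}{w_eg(x)g(y)}=c^+(x)+\alpha(x)\beta(x)\cdot e=c^-(y)+\beta(y)\cdot e .
\]
Taking $e=0$ shows $c^+=c^-$. With $\nu:=(1+\alpha)\beta$ it follows that
\begin{equation}
\label{eq:ratio}
f_e^+(x)/f_{-e}^+(y)=\exp(\nu(x)\cdot e).
\end{equation}
Exchanging $x$ and $y$ gives $(\nu(y)-\nu(x))\cdot e=0$. The links along the axes show that $\nu_i$ does not depend on $x_i$. The diagonal links then give $D_j\nu_i+D_i\nu_j=0$, where $D_i$ is the forward difference along the $i$th axis. Summing over $x_i$ yields $D_j\nu_i=0$, so $\nu$ is constant. By \eqref{eq:ratio},
\[
\nu\cdot\IL\sum_eef_e^+=\frac12\IL\sum_e(\nu\cdot e)\big(f_e^+(x)-f_{-e}^+(y)\big)
\]
is positive unless $\nu=0$. Thus $\beta=0$ and $c^\pm$ is constant, which proves (1).

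(2) As $\cH^n$ is bounded below, $\cD^n\to0$. By \eqref{eq:pyth}, \eqref{eq:alpha}, \eqref{eq:safe} and Pinsker's inequality, $f^{\pm,n}-\rho^nM^\pm(0)\to0$. By \eqref{eq:aux} we also have $r_k^n-K_k\rho^{n\pm1}\to0$, so the sequence is bounded. Pass to a subsequence along which $f^{+,n}\to f$, $\rho^n\to\rho$ and $\rho^{n+1}\to\rho'$. Then $V^n\to V[\rho']$ and $V^{n+1}\to V[\rho]$. With $g=\exp(-V[\rho]/2)$ and $g'=\exp(-V[\rho']/2)$ we obtain
\[
f_e(x)=\frac{\rho(x)w_eg'(y)}{Ag'(x)}=\frac{\rho'(y)w_eg(x)}{Ag(y)},\qquad y=x+\delta e .
\]
Thus $\rho/(gAg')$ at $x$ equals $\rho'/(g'Ag)$ at every such $y$, including $y=x$. Both are therefore one constant, which is positive by conservation of mass, and
\[
f_e(x)=Cw_eg(x)g'(y).
\]
It remains to show that $\rho=\rho'$.

The kernel of $A$ has the form $\sum_j\phi_j(x)\phi_j(y)$ with $\phi_j\ge0$. Indeed, in one dimension it is $\frac13$ times the identity plus $\frac16$ times the sum of $1_l(x)1_l(y)$ over all edges $l$, and the general case is a tensor product. Let $g_j$ and $g_j'$ be the normalisations of $\phi_jg$ and $\phi_jg'$ to probability vectors. Then $\rho=\sum_jc_jg_j$ and $\rho'=\sum_jc_jg_j'$ with the \emph{same} coefficients $c_j>0$. The functional $\cJ(\rho,\rho'):=\sum_x(\rho-\rho')\log(\rho/\rho')$ is convex and positively homogeneous, so
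\[
\begin{split}
\cJ(\rho,\rho')&\le\sum_jc_j\cJ(g_j,g_j')=\sum_x(\rho-\rho')\log\frac g{g'}\\
&=\frac12\sum_{k,x}(K_k\rho-K_k\rho')\big(\psi_k'(K_k\rho')-\psi_k'(K_k\rho)\big)\\
&\le\frac12\sum_k\cJ(K_k\rho,K_k\rho')\le\cJ(\rho,\rho').
\end{split}
\]
The second inequality is \eqref{eq:hyp}, and for $k=1$ it is strict unless $\rho=\rho'$. This concludes the proof.
\end{proof}

\section{Convergence}
\label{sec:conv}

In this section we assume \eqref{eq:choice} and $1-\delta^4\le\theta\le1$. Let $(\bar\rho,\bar u)$ be a smooth solution of \eqref{eq:nsk} on $\mathbb T\times[0,T]$ with $\bar\rho$ in the interior of $\cI$. Let $\bar\omega:=\omega(\bar\rho)$, and let $\bar M^\pm$ be given by \eqref{eq:M} with the potential $V[\bar\rho]$. We set
\[
\mathsf H_e:=e\otimes e-\mathrm I,\qquad Q_{2,e}:=-\bar\omega^{-1}w_e\,\mathsf H_e:\nabla\bar u,
\]
and start the scheme from the values at $t=0$ of
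\begin{equation}
\label{eq:init}
f^{+,0}=\bar\rho\big(\bar M^+(\delta\bar u)+(1-\bar\omega)\delta^2Q_2\big),\qquad r_k^0=K_k\bar\rho .
\end{equation}

\begin{The}[second order convergence]
\label{the:conv}
There are $h_0,C>0$ such that, for $h\le h_0$ and all $n\ge1$ with $t_{n+1}\le T$,
\[
\|\rho^n-\bar\rho(t_n)\|+h^{-1}\|D(\rho^n-\bar\rho(t_n))\|+\|u^n-\bar u(t_n)\|+|\delta^{-2}\cH^n-E(t_n)|\le Ch^2 .
\]
\end{The}

Below, $\delta$ is sufficiently small and all constants are independent of $\delta$ and $n$.

\subsection{Consistency}

\begin{Lem}[approximate solution]
\label{lem:cons}
There is a smooth array $Q_3$ with zero sum and zero first moment such that, with $Q:=\delta^2Q_2+\delta^3Q_3$, the populations
\[
F^+:=\bar\rho\big(\bar M^+(\delta\bar u)+(1-\bar\omega)Q\big),\qquad F_e^-(x,t):=F_e^+(x-\delta e,t-\delta^2)
\]
satisfy $F^-=\bar\rho(\bar M^-(\delta\bar u)+Q)+R$, where $R=O(\delta^4)$ in $C^1$ and $\sum_eeR_e=O(\delta^5)$.
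\end{Lem}
\begin{proof}
We drop the bars and put $b^\pm:=u\pm\frac12\nabla\ell$. By Lemma \ref{lem:V}, $M_e^\pm(\delta u)/w_e$ is proportional to the exponential of
\begin{equation}
\label{eq:expo}
\delta e\cdot b^\pm+\tfrac14\delta^2(e\cdot\nabla)^2\ell\pm\delta^3\big(\tfrac1{12}(e\cdot\nabla)^3\ell-\tfrac12e\cdot\nabla(\mu+\tfrac12G)\big)+O(\delta^4).
\end{equation}
The Gaussian moments of $w$ give
\begin{gather*}
M_e^\pm=w_e\Big(1+\delta e\cdot b^\pm+\tfrac12\delta^2\big(b^\pm\otimes b^\pm+\tfrac12\nabla^2\ell\big):\mathsf H_e\Big)+O(\delta^3),\\
\sum_eeM_e^\pm=\delta b^\pm+\delta^3\Big(\tfrac12\nabla^2\ell\,b^\pm\pm\tfrac14\nabla\Delta\ell\mp\tfrac12\nabla(\mu+\tfrac12G)\Big)+O(\delta^4).
\end{gather*}
Let $\tilde F:=\rho(M^-+Q)$, $U:=\frac12(F^++\tilde F)$ and $\Omega:=F^+-\tilde F$, and denote the coefficients of $\delta^j$ by $U_j$ and $\Omega_j$. Then $U_0=w\rho$, $U_1=w\rho\,e\cdot u$, $\Omega_1=w\,e\cdot\nabla\rho$ and
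\begin{gather*}
\Omega_2=w\,(u\otimes\nabla\rho):\mathsf H-\omega\rho Q_2,\qquad\sum_ee\,\Omega_{3,e}=\rho\nabla(\tfrac12G-\mu),\\
\sum_ee\otimes e\,U_{2,e}=\rho\big(u\otimes u+\tfrac14\nabla\ell\otimes\nabla\ell+\tfrac12\nabla^2\ell\big)-\eta(\nabla u+\nabla u^{\mathsf T}),
\end{gather*}
where we used $\rho(1/\omega-1/2)=\eta$. With $\mathcal T:=\delta e\cdot\nabla+\delta^2\partial_t$, Taylor expansion about the midpoint of the link shows that $-R$ equals
\[
\mathcal TU+\tfrac1{24}\mathcal T^3U-\Omega-\tfrac18\mathcal T^2\Omega+O(\delta^4),
\]
evaluated at that midpoint. The coefficient of $\delta$ vanishes. The coefficient of $\delta^2$ is
\[
w\big(\partial_t\rho+\dv(\rho u)+\rho\,\mathsf H:\nabla u\big)+\omega\rho Q_2=0 .
\]
The coefficient of $\delta^3$ is $\omega\rho Q_3$ plus a known array which is odd in $e$ and has first moment
\[
\partial_t(\rho u)+\dv\sum_ee\otimes e\,U_{2,e}-\tfrac14\nabla\Delta\rho-\rho\nabla(\tfrac12G-\mu).
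\]
This vanishes by \eqref{eq:nsk}, because $\nabla\Delta\rho=\dv(\rho\nabla^2\ell+\rho\nabla\ell\otimes\nabla\ell)$ and $\dv(\rho\nabla^2\ell)=2\rho\nabla G$. We choose $Q_3$ to cancel the known array. Then $R=O(\delta^4)$. All expressions are smooth in $\delta$ and invariant under $(\delta,e)\mapsto(-\delta,-e)$. The coefficient of $\delta^4$ in $R$ is therefore even in $e$ and has zero first moment.
\end{proof}

\subsection{The relative free energy}

At each time level define
\[
\xi:=\log(\rho/\bar\rho),\qquad\sigma:=\tfrac12(V[\bar\rho]-V),\qquad s:=\exp\sigma,\qquad\chi:=2\sigma-\xi,
\]
so that $\bar\rho s^2=\rho\exp\chi$. With $s_\pm:=s(x\pm\delta e)$ let
\[
Z^\pm:=\rho^{-1}\sum_eF_e^\pm ss_\pm,\qquad P_e^\pm:=\frac{F_e^\pm ss_\pm}{\rho Z^\pm},\qquad v_e^\pm:=\frac{p_e^\pm-P_e^\pm}{w_e}.
\]
Let $\Pi$ be the orthogonal projection, for the weights $w$, onto the complement of the affine functions of $e$. Since $\av{v^\pm}=0$, we have $v^\pm=j^\pm\cdot e+\Pi v^\pm$ with $j^\pm:=\av{ev^\pm}$. With $\varphi(Z):=Z-1-\log Z$, the relative free energy is
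\begin{align}
\label{eq:Rlink}
\cR^\pm&:=\IL\sum_e\Big[f_e^\pm\log\frac{f_e^\pm}{F_e^\pm ss_\pm}-f_e^\pm+\frac12F_e^\pm(s^2+s_\pm^2)\Big]\\
\label{eq:Rnode}
&\phantom{:}=\IL\Big[\rho\KL(p^\pm|P^\pm)+\rho\varphi(Z^\pm)+\frac12\sum_eF_e^\pm(s_\pm-s)^2\Big].
\end{align}

We also need an error variable for $r_k$. A dot denotes the increment from level $n$ to level $n+1$. Fix $k$ and write $y:=K_k\rho$, $\bar y:=K_k\bar\rho$ and $\epsilon:=r_k-y$. On $\cI^2$ the quotient $S_k(y,r)/(r-y)$ is smooth and positive, uniformly in $\delta$. For small $\dot y$ and $\epsilon^n$, the implicit function theorem turns \eqref{eq:aux} into
\[
\epsilon^{n+1}=-\epsilon^n+\Phi(y^n,\dot y,\epsilon^n).
\]
Here $\Phi$ is smooth, and equals $(1-\theta)(\epsilon^n-\dot y)$ plus a part vanishing to second order at $\dot y=\epsilon^n=0$. Consequently
\begin{equation}
\label{eq:Phi}
|\Phi|+|\partial_1\Phi|\le C(\delta^2+|\dot y|+|\epsilon^n|)^2,\quad|\partial_2\Phi|+|\partial_3\Phi|\le C(\delta^2+|\dot y|+|\epsilon^n|).
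\end{equation}
Put $\bar\epsilon:=\frac12\Phi(\bar y,\delta^2\partial_t\bar y,0)$ and $X_k:=\epsilon-\bar\epsilon$. By \eqref{eq:Phi}, both $\bar\epsilon$ and $\partial_t\bar\epsilon$ are $O(\delta^4)$. With $X:=(X_1,X_2)$, the total error is measured by
\[
\zeta_n^2:=\|v^{+,n}\|^2+\|D\xi^n\|^2+\delta^2\|\xi^n\|^2+\delta^{-2}\|X^n\|^2+\delta^6 .
\]

\begin{Lem}[commutators]
\label{lem:comm}
Let $T_l$ and $T_{l'}$ be shifts by a bounded number of lattice steps, and let $\phi=O(1)$ and $D\phi=O(\delta)$. Then
\begin{gather*}
\Big|\IL\phi\,(T_l-2+T_{-l})\xi\Big|\le C\delta\|D\xi\|,\\
\Big|\IL\phi\,\big((T_{l'}-T_{-l'})\xi\big)\big((T_l-2+T_{-l})\xi\big)\Big|\le C\delta\|D\xi\|^2 .
\end{gather*}
\end{Lem}
\begin{proof}
We have $T_l-2+T_{-l}=-(T_l-1)^*(T_l-1)$, which gives the first bound. With $y:=(T_l-1)\xi$, the second integral equals, up to $O(\delta\|D\xi\|^2)$,
\[
-\IL\phi\,y\,(T_{l'}-T_{-l'})y=\IL(T_{l'}\phi-\phi)\,y\,T_{l'}y .\qedhere
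\]
\end{proof}

\subsection{Proof of Theorem \ref{the:conv}}

By \eqref{eq:init}, $\zeta_0\le C\delta^3$. We assume inductively that $\zeta_n\le\delta^{11/4}$ and analyse one time step. The letter $z$ denotes a lattice function, which may change from line to line, with $z\ge\delta^3$ and $\|z\|\le C\zeta_n$. This class is closed under sums and shifts. Since $\|\phi\|_\infty\le h^{-d/2}\|\phi\|$, we have
\[
z\le C\delta^{5/4}.
\]
In particular $z^2=O(\delta z)$ and $\delta^4=O(\delta z)$, which we use without comment. We write $a:=a(\rho)$ and $L:=1-K^2$, and note that $0\le L\le1$.

\smallskip
\emph{Step 1: the potential.} Consider a time level at which $D\xi$, $\delta\xi$ and $\delta^{-1}X$ are $O(z)$, such as level $n$. Then $\xi=O(\delta^{1/4})$, the densities lie in $\cI$, $D\rho=O(\delta)$ and $r_k=K_k\rho+O(\delta z)$. Write
\[
V[\rho]=-\log\rho+\delta^2W'(\rho)+\Theta,\qquad\Theta:=K\psi_2'(K\rho)-\psi_2'(\rho).
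\]
At a node, $\Theta$ is a smooth function of $\log\rho$ and finitely many of its differences. It equals $aL\log\rho$ plus a part vanishing to second order in the differences. These differences are $O(\delta)$, and $L\log\bar\rho=O(\delta^2)$. Subtracting the same formula for $\bar\rho$ gives $V-V[\bar\rho]=-\xi+aL\xi+O(\delta z)$. Hence
\begin{equation}
\label{eq:chi}
\chi=-aL\xi+O(\delta z),\qquad D_e\sigma=\tfrac12(1-aL)D_e\xi+O(\delta z),
\end{equation}
and both are $O(z)$. We have $F_e^\pm=\bar\rho w_e(1+\delta e\cdot b^\pm+O(\delta^2))$, $\sum_eF_e^+=\bar\rho$ and $\sum_eF_e^-=\bar\rho(1+R_*)$, where $R_*=O(\delta^4)$ in $C^1$. Since $Z^\pm=\bar\rho^{-1}\sum_eF_e^\pm\exp(\chi+D_{\pm e}\sigma)$, it follows that
\begin{gather}
\label{eq:Z}
P^\pm=F^\pm/\bar\rho+O(z),\qquad Z^\pm=1+\chi+(A-1)\sigma+O(\delta z),\\
\label{eq:Zdiff}
Z^+-Z^-=2\delta\,\bar u\cdot\av{eD_e\sigma}-R_*+O(\delta^2z).
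\end{gather}

\smallskip
\emph{Step 2: the new level and the auxiliary variables.} By \eqref{eq:Z}, $f_e^{+,n}/F_e^{+,n}=(1+O(z))\exp\xi^n$. Streaming preserves this quotient, and $D\xi^n=O(z)$. Therefore
\[
\dot\xi=O(z),\qquad p^{-,n+1}=F^{-,n+1}/\bar\rho^{n+1}+O(z).
\]
For fixed $k$ let $Y:=|\dot y-\delta^2\partial_t\bar y^n|+|\epsilon^n|+\delta^2|y^n-\bar y^n|+\delta^4$. Then $\|Y\|\le C(\|\dot\xi\|+\delta\zeta_n)\le C\zeta_n$. Since $\bar\epsilon^{n+1}+\bar\epsilon^n=2\bar\epsilon^n+O(\delta^6)$, \eqref{eq:Phi} gives $|X_k^{n+1}+X_k^n|\le C(\delta^2Y+Y^2)$. Thus
\[
\|X_k^{n+1}\|\le\|X_k^n\|+C\big(\delta^2\|Y\|+\delta^{-3/2}\|Y\|^2\big)\le C\delta\zeta_n .
\]
It follows that Step 1 applies at level $n+1$, and that $v^{-,n+1}=O(z)$. Using $\zeta_n\le\delta^{11/4}$ once more, we also obtain
\begin{equation}
\label{eq:X}
\begin{split}
&\delta^{-2}\big(\|X^{n+1}\|^2-\|X^n\|^2\big)+\delta^2\big(\|\xi^{n+1}\|^2-\|\xi^n\|^2\big)\\
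&\qquad\le C\big(\delta\zeta_n\|\dot\xi\|+\delta^{1/4}\|\dot\xi\|^2+\delta^2\zeta_n^2\big).
\end{split}
\end{equation}

\smallskip
\emph{Step 3: the collision at level $n+1$.} Let $\gamma_e:=-\frac12D_eV=-\frac12D_eV[\bar\rho]+D_e\sigma$. Both $\gamma$ and $p^--w$ are $O(\delta)$, hence so are $\beta$ and $q$.

We first check that the safeguards are harmless. Let $\Sigma^\pm(\beta')$ be the covariance matrix of $e$ under $M^\pm(\beta')$, for $\beta'=O(\delta)$. Then $\Sigma^\pm=\mathrm I+O(\delta)$ and $\Sigma^-(\beta')=\Sigma^+(-\beta')$. The derivative of $\Sigma^+$ is the third cumulant of $e$ under $M^+(\beta')$. As in \eqref{eq:expo}, the exponent of $M^+(\beta')$ is a linear function of $e$ of size $O(\delta)$, plus an even function of size $O(\delta^2)$, plus $O(z)$. Without the last part, the third cumulant is an odd function of the linear part. Its linearisation at zero exponent is the fourth cumulant of $w$, which vanishes. The third cumulant is therefore $O(\delta^3+z)=O(z)$, and
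\begin{equation}
\label{eq:Sigma}
\Sigma^+(\beta')-\Sigma^-(\beta')=O(\delta z).
\end{equation}
Since $J^\pm(\beta)=\int_0^1t\,\beta\cdot\Sigma^\pm(t\beta)\beta\,dt$, we get $J^+(\beta)\le(1+C\delta z)J^-(\beta)$. The function $t\mapsto J^+(t\beta)$ is convex on $[0,1]$ and vanishes at $0$, so
\begin{equation}
\label{eq:alphanear}
1-\alpha=O(\delta z).
\end{equation}
The vector \eqref{eq:coll} is $w+O(\delta)$, and its relative entropy in \eqref{eq:safe} is $(1-\omega)^2(1+O(\delta))\KL(p^-|M^-(\beta))$. As $|1-\omega|$ is bounded away from $1$, the collision is given by \eqref{eq:coll}.

Multiplying $\bar M_e^\pm(\delta\bar u)$ by $\exp(D_{\pm e}\sigma)$ gives $M_e^\pm(\delta\bar u)$ up to a factor $1+O(z)$ which is independent of $e$. By Lemma \ref{lem:cons},
\[
P^+=M^+(\delta\bar u)+(1-\bar\omega)Q+R^+,\qquad P^-=M^-(\delta\bar u)+Q+R^-,
\]
with $R^\pm=O(\delta z)$ and $\sum_eeR_e^\pm=O(\delta^2z)$. Taking first moments and using \eqref{eq:alphanear},
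\[
j^\pm=\Big(\int_0^1\Sigma^\pm\big(\delta\bar u+t(\beta-\delta\bar u)\big)dt\Big)(\beta-\delta\bar u)+O(\delta^2z).
\]
Thus $\beta-\delta\bar u=O(z)$, and \eqref{eq:Sigma} applies. Moreover $(M^\pm(\beta)-M^\pm(\delta\bar u))/w$ is linear in $e$ up to $O(\delta z)$, and $(\omega-\bar\omega)Q=O(\delta^2\xi)=O(\delta z)$. We conclude that
\begin{equation}
\label{eq:v}
j^+=j^-+O(\delta^2z),\qquad\Pi v^+=(1-\omega)\Pi v^-+O(\delta z).
\end{equation}
In particular $\zeta_{n+1}\le C\zeta_n$.

We now compare the three terms of \eqref{eq:Rnode} for the two signs. Since $P_e^\pm/w_e=1+\gamma_{\pm e}-\av\gamma+\delta\bar u\cdot e+O(\delta^2)$, and odd moments of $w$ vanish, Taylor expansion gives
\[
\KL(p^\pm|P^\pm)=\tfrac12|j^\pm|^2+\tfrac12|\Pi v^\pm|^2-\tfrac12\av{(\gamma-\av\gamma)(j^\pm\cdot e)^2}+O\big(\delta z|\Pi v^\pm|+\delta^2z^2\big).
\]
By \eqref{eq:v} and Young's inequality,
\[
\KL(p^+|P^+)-\KL(p^-|P^-)\le-c|\Pi v^-|^2+C\delta^2z^2 .
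\]
For the second term, \eqref{eq:Z} and \eqref{eq:Zdiff} give
\[
\varphi(Z^+)-\varphi(Z^-)=\big(2\delta\,\bar u\cdot\av{eD_e\sigma}-R_*\big)\big(\chi+(A-1)\sigma\big)+O(\delta^2z^2).
\]
By \eqref{eq:chi} we may replace $\av{eD_e\sigma}$ by $\frac12(1-aL)\av{eD_e\xi}$, and the second factor by $-aL\xi+\frac12(1-aL)(A-1)\xi$. The former is a combination of terms $(T_{l'}-T_{-l'})\xi$ and the latter of terms $(T_l-2+T_{-l})\xi$. Their coefficients, as well as $\rho$, $\bar u$ and $\delta^{-4}R_*$, satisfy the hypotheses of Lemma \ref{lem:comm}. Therefore
\[
\IL\rho\big(\varphi(Z^+)-\varphi(Z^-)\big)=O(\delta^2\zeta_n^2+\delta^5\zeta_n)=O(\delta^2\zeta_n^2).
\]
After a shift of the nodes, the third terms differ only in the weights $F^{+,n+1}$ and $F^{+,n}$, whose difference is $O(\delta^2)$. Altogether, for some $c_0>0$,
\begin{equation}
\label{eq:collest}
\cR^{+,n+1}\le\cR^{-,n+1}-c_0\|\Pi v^{-,n+1}\|^2+C\delta^2\zeta_n^2 .
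\end{equation}

\smallskip
\emph{Step 4: the time increments.} For the rest population $e=0$ we have $v_0^\pm=(\Pi v^\pm)_0$, so $f_0^\pm/F_0^\pm=(1+O(|\Pi v^\pm|))s^2/Z^\pm$. This quotient is unchanged by streaming. Taking logarithms and using \eqref{eq:Z} and $2\dot\sigma-\dot\chi=\dot\xi$ gives
\[
\dot\xi=(A-1)\dot\sigma+O\big(\delta z+|\Pi v^{+,n}|+|\Pi v^{-,n+1}|\big).
\]
By \eqref{eq:chi} we also have $2\dot\sigma=(1-a^nL)\dot\xi+O(\delta z)$. The operators $A-1$ and $L$ have norm at most one, and $\max_\cI a<1$. Hence
\begin{equation}
\label{eq:incr}
\|\dot\xi\|+\|\dot\sigma\|\le C\big(\delta\zeta_n+\|\Pi v^{+,n}\|+\|\Pi v^{-,n+1}\|\big).
\end{equation}

\smallskip
\emph{Step 5: streaming.} In \eqref{eq:Rlink}, $\cR^{+,n}$ and $\cR^{-,n+1}$ are sums over the same links with the same $f$ and $F$. Only $s$ changes, so
\[
\cR^{-,n+1}-\cR^{+,n}=\IL\Big[\tfrac12\big(\bar\rho^n+\bar\rho^{n+1}+O(\delta^4)\big)\big((s^{n+1})^2-(s^n)^2\big)-(\rho^n+\rho^{n+1})\dot\sigma\Big].
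\]
We use $(s^{n+1})^2-(s^n)^2=((s^{n+1})^2+(s^n)^2)\tanh\dot\sigma$, $\bar\rho s^2=\rho\exp\chi$ and $\dot\sigma=O(z)$. Up to $O(\delta z|\dot\sigma|)$ the integrand is then
\[
\rho^n\dot\sigma(\chi^n+\chi^{n+1})=\tfrac12\rho^n\dot\xi(\chi^n+\chi^{n+1})+\tfrac12\rho^n\big((\chi^{n+1})^2-(\chi^n)^2\big).
\]
Write $K^2=\sum_lk_lT_l$ with $k_l\ge0$, and put
\[
\Gamma(\xi,\xi'):=\tfrac12\sum_lk_l(T_l\xi-\xi)(T_l\xi'-\xi'),
\]
so that $\IL\xi'L\xi=\IL\Gamma(\xi,\xi')$. By \eqref{eq:chi} and $D(\rho a)=O(\delta)$,
\[
\IL\rho^n\dot\xi(\chi^n+\chi^{n+1})=-\IL\rho^na^n\big(\Gamma(\xi^{n+1},\xi^{n+1})-\Gamma(\xi^n,\xi^n)\big)+O(\delta\zeta_n\|\dot\xi\|).
\]
The weights $\rho$ and $\rho a$ change by $O(|\dot\xi|+\delta^2)$ in one step. With $\cC:=\frac12\IL\rho\,(a\Gamma(\xi,\xi)-\chi^2)$ we arrive at
\begin{equation}
\label{eq:streamest}
\cR^{-,n+1}+\cC^{n+1}\le\cR^{+,n}+\cC^n+C\delta\zeta_n(\|\dot\xi\|+\|\dot\sigma\|)+C\delta^2\zeta_n^2 .
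\end{equation}

\smallskip
\emph{Step 6: conclusion.} Let
\[
\cE:=\cR^++\cC+\delta^2\|\xi\|^2+\delta^{-2}\|X\|^2+\tfrac14c_0\|\Pi v^+\|^2+\delta^6 .
\]
We claim that $c\zeta^2\le\cE\le C\zeta^2$ at any level where $\zeta\le C\delta^{11/4}$. The upper bound follows from Step 1. By \eqref{eq:Rnode}, $\cR^+\ge c(\|v^+\|^2+\|D\sigma\|^2)$, and by \eqref{eq:chi}, $\|D\sigma\|\ge c\|D\xi\|-C\delta\zeta$. Using $a^2\le a$, and commuting $\rho a$ with shifts at a cost $O(\delta\zeta^2)$, we find
\[
2\cC\ge\IL\rho a\big(\Gamma(\xi,\xi)-(L\xi)^2\big)-C\delta\zeta^2\ge\IL\rho a\,\Gamma(K\xi,K\xi)-C\delta\zeta^2\ge-C\delta\zeta^2 .
\]
This proves the claim. Adding \eqref{eq:X}, \eqref{eq:collest} and \eqref{eq:streamest}, and using \eqref{eq:v}, we obtain
\[
\begin{split}
\cE^{n+1}-\cE^n\le{}&-\tfrac12c_0\|\Pi v^{-,n+1}\|^2-\tfrac14c_0\|\Pi v^{+,n}\|^2\\
&+C\delta\zeta_n(\|\dot\xi\|+\|\dot\sigma\|)+C\delta^{1/4}\|\dot\xi\|^2+C\delta^2\zeta_n^2 .
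\end{split}
\]
By \eqref{eq:incr} and Young's inequality, $\cE^{n+1}\le(1+C\delta^2)\cE^n$. There are at most $T/\delta^2$ steps, so $\zeta_{n+1}\le C\delta^3$. For small $\delta$ this is below $\delta^{11/4}$, which closes the induction.

The bounds for the density follow from those for $\xi$ and $D\xi$. The bound for the velocity follows from $p^\pm=F^\pm/\bar\rho+O(z)$ and $\sum_eeF_e^\pm=\delta\bar\rho\,b^\pm+O(\delta^3)$. Finally, in \eqref{eq:Hsplit} we have $B_k=O(\delta^4+z^2)$ and, by Taylor expansion and parity in $\delta$,
\begin{gather*}
\KL(p^\pm|w)=\tfrac12\delta^2|b^\pm|^2+O(\delta z),\\
\psi_2(K\rho)-K\psi_2(\rho)=\tfrac12\delta^2\Big(\kappa(\bar\rho)-\frac1{4\bar\rho}\Big)|\nabla\bar\rho|^2+O(\delta z).
\end{gather*}
Since $\frac14\bar\rho(|b^+|^2+|b^-|^2)=\frac12\bar\rho|\bar u|^2+|\nabla\bar\rho|^2/(8\bar\rho)$, this gives $\cH^n=\delta^2E(t_n)+O(\delta^4)$ and concludes the proof. \qed

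\begin{Rem}[scope of the results]
For $\theta=1-\delta^4$ all three theorems apply to the same scheme. Taking $\theta<1$ amounts to a friction of size $O(h^2)$, which is needed only in Theorem \ref{the:rest}(2). As in \cite{LF06}, the force is not in divergence form, so total momentum is conserved only up to the discretisation error. Theorem \ref{the:conv} concerns smooth periodic solutions without vacuum. We make no claim about weak solutions or about the original Shan--Chen collision, and we have not tested the scheme numerically.
\end{Rem}

\end{document}
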